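\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\def\eps{\varepsilon}
\def\reals{\mathbb{R}}
\def\integers{\mathbb{Z}}
\def\EXP{\mathbb{E}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\fg{\mathfrak{g}}
\def\tH{{\tilde H}}
\def\brH{{\bar H}}
\def\Cov{\operatorname{Cov}}
\def\d{\mathrm{d}}

\title[Limit laws for generalized $T,T^{-1}$ transformations]
{Invariance principles and degenerate limit laws for low dimensional generalized $T,T^{-1}$ transformations}
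\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study generalized $T,T^{-1}$ transformations with zero drift, a Young tower with exponential tails in the base, and an exponentially mixing $\reals^d$ action in the fiber. For $d=2$ we prove that every H\"older observable of zero mean either is a coboundary or has ergodic sums which, divided by their standard deviation, converge to Brownian motion. Neither multiple mixing nor a local limit theorem is assumed. For $d=1,2$ and Diophantine cocycles we prove that the classical central limit theorem holds whenever the anomalous variance vanishes, as Dolgopyat, Dong, Kanigowski and N\'andori expected, and we list all the limit laws. For Liouville cocycles we give counterexamples.
\end{abstract}

\maketitle

\section{Introduction}

Dolgopyat, Dong, Kanigowski and N\'andori \cite{DDKN} found the limit laws of ergodic sums for driftless generalized $T,T^{-1}$ transformations with an action of $\reals$ or $\reals^2$ in the fiber. They left open whether the mixing assumption can be relaxed in dimension two, and what happens when their asymptotic variance is zero \cite[Remarks 1.8 and 1.9]{DDKN}. We address both questions for hyperbolic base maps.

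\subsection{Results}
Throughout, $f$ is a map of a compact metric space $X$ with an invariant probability $\mu$, and $G_t$ is a smooth action of $\reals^d$, $d\in\{1,2\}$, on a compact manifold $Y$ with an invariant probability $\nu$. Given a H\"older map $\tau:X\to\reals^d$ with $\mu(\tau)=0$, put
$$F(x,y)=(fx,G_{\tau(x)}y),\qquad \zeta=\mu\times\nu,\qquad \tau_N=\sum_{n=0}^{N-1}\tau\circ f^n.$$
The observable $H:X\times Y\to\reals$ is always H\"older with $\zeta(H)=0$. We write
$$S_N=S_NH=\sum_{n=0}^{N-1}H\circ F^n,\qquad \sigma_N=\|S_N\|_{L^2(\zeta)},$$
$$\kappa(H)=\int_{\reals^d}\nu\big(\hat H\cdot\hat H\circ G_t\big)\,\d t,\quad\text{where}\quad \hat H(y)=\int H(x,y)\,\d\mu(x).$$
We call $H$ a {\em coboundary} if $H=\Psi\circ F-\Psi$ with $\Psi\in L^2(\zeta)$. As is well known, this is equivalent to $\sup_N\sigma_N<\infty$.

Theorems 1.6 and 1.7 of \cite{DDKN} assume that $G$ is exponentially mixing of all orders, and that the base satisfies the CLT, a multiple mixing local limit theorem and anticoncentration bounds. Their conclusions are
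\begin{equation}\label{Old}
\frac{S_N}{\sqrt{N\ln N}}\Rightarrow c\sqrt{\kappa(H)}\,\cN\quad(d=2),\qquad
\frac{S_N}{N^{3/4}}\Rightarrow c\sqrt{\kappa(H)}\,\cL\,\cN\quad(d=1).
\end{equation}
Here $c>0$, $\cN$ is standard normal, and $\cL$ is the $L^2(\reals)$ norm of the local time at time one of an independent Brownian motion. Our assumptions are as follows.

\begin{definition}
$G$ is {\em exponentially mixing} if for some $\alpha\in(0,1]$ there are $C,c>0$ such that for all $A,B\in C^\alpha(Y)$
\begin{equation}\label{EM}
|\nu(A\cdot B\circ G_t)-\nu(A)\nu(B)|\le Ce^{-c|t|}\|A\|_\alpha\|B\|_\alpha .
\end{equation}
By smoothing, \eqref{EM} then holds for every $\alpha\in(0,1]$, with other constants.
\end{definition}

\begin{definition}
The pair $(f,\tau)$ is {\em admissible} if $(f,\mu)$ is modeled by a mixing Young tower with exponential tails (see \S\ref{SSTower}) and the matrix $\mathbf C=\lim_N\mu(\tau_N\otimes\tau_N)/N$ is positive definite. We let $\fg$ be the centered Gaussian density with covariance $\mathbf C$.
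\end{definition}

\begin{theorem}\label{ThTwo}
Let $d=2$, let $G$ be exponentially mixing and let $(f,\tau)$ be admissible. If $H$ is not a coboundary, then the process
$$\frac{S_{\lfloor Nt\rfloor}}{\sigma_N},\qquad t\in[0,1],$$
converges in law to standard Brownian motion. Moreover, $\sigma_N^2/N$ is slowly varying, $\liminf\sigma_N^2/N>0$, and $\Sigma^2=\lim\sigma_N^2/(N\ln N)$ exists and is finite.
\end{theorem}

The constant $\Sigma^2$ is computed in \eqref{Sigma}. For aperiodic $\tau$ it equals $2\fg(0)\kappa(H)$, and we recover the first statement of \eqref{Old} in functional form, from pair correlations alone. The theorem also allows arithmetic cocycles, and it gives a nondegenerate limit when $\Sigma=0$.

The authors of \cite{DDKN} expect that $\kappa(H)=0$ implies the classical CLT in many cases. This turns out to depend on the arithmetic of $\tau$.

\begin{definition}\label{DfDio}
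$\tau$ is {\em Diophantine} if there are $\beta>0$ and finitely many periodic orbits of the tower such that the sums $a_1,\dots,a_k$ of $\tau$ over these orbits satisfy
$$\max_j|e^{i\theta\cdot a_j}-1|\ge|\theta|^{-\beta}\quad\text{for all $\theta\in\reals^d$ with $|\theta|$ large.}$$
\end{definition}

This holds if $a_1,\dots,a_d$ form a basis in which $a_{d+1}$ has a Diophantine vector of coordinates. Hence it holds for almost every value of $(a_1,\dots,a_{d+1})$.

\begin{theorem}\label{ThDio}
Let $d\in\{1,2\}$, let $G$ be exponentially mixing, and let $(f,\tau)$ be admissible with $\tau$ Diophantine. Suppose that $H$ is {\em smooth}, in the sense that all its derivatives along the orbits of $G$ are H\"older with a common exponent. If $\kappa(H)=0$, then $\sigma^2=\lim\sigma_N^2/N$ exists and is finite, and the following hold.
\begin{itemize}
\item[(a)] If $\sigma>0$, then $S_{\lfloor Nt\rfloor}/(\sigma\sqrt N)$ converges in law to standard Brownian motion.
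\item[(b)] For $d=2$, $\sigma=0$ if and only if $H$ is a coboundary.
\item[(c)] For $d=1$, $\sigma=0$ if and only if $H(x,y)-\int_0^{\tau(x)}B(G_ty)\,\d t$ is a coboundary for some H\"older function $B$ with $\nu(B)=0$.
\end{itemize}
\end{theorem}

So in dimension two a smooth observable over a Diophantine cocycle has ergodic sums of size $\sqrt{N\ln N}$, $\sqrt N$ or $1$. In dimension one there are four possibilities.

\begin{corollary}\label{CrFour}
Let $d=1$. Assume the hypotheses of \cite[Theorem 1.7]{DDKN}, and let $(f,\tau)$ be admissible with $\tau$ Diophantine. For each smooth $H$ exactly one of the following holds, with some $c>0$:
\begin{itemize}
\item[(i)] $S_N/N^{3/4}\Rightarrow c\,\cL\,\cN$;
\item[(ii)] $S_N/N^{1/2}\Rightarrow c\,\cN$;
\item[(iii)] $S_N/N^{1/4}\Rightarrow c\,|\cN'|^{1/2}\cN$, where $\cN'$ is an independent copy of $\cN$;
\item[(iv)] $H$ is a coboundary.
\end{itemize}
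\end{corollary}

Without an arithmetic condition, the normalizations in \eqref{Old} cannot be lowered at all, even when $\kappa(H)=0$. In addition, Theorem \ref{ThTwo} has no analogue for $d=1$.

\begin{theorem}\label{ThLiou}
Let $G$ be exponentially mixing of all orders, with $\nu$ not a point mass. Let $b_N>0$ satisfy $b_N=o(N^{3/4})$ if $d=1$, and $b_N=o(\sqrt{N\ln N})$ if $d=2$. Then there are an admissible pair $(f,\tau)$ satisfying the hypotheses of \cite{DDKN} and a $C^\infty$ observable $H$ with $\kappa(H)=0$ such that $S_N/b_N$ is not tight. If $d=1$, they can be chosen so that moreover there is no sequence $c_N>0$ for which $S_N/c_N$ has a nondegenerate limit law.
\end{theorem}

\begin{remark}
Young towers with exponential tails are the class of bases offered as examples in \cite{DDKN}. They include mixing Axiom A basic sets with Gibbs measures and the nonuniformly hyperbolic maps of \cite{Y}. Our proofs use the tower, so they do not cover a base which is only known to satisfy the abstract hypotheses of \cite{DDKN}. In the fiber we lower the order of mixing but keep the exponential rate.
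\end{remark}

\subsection{Discussion}
For a random walk in an independent scenery, the laws \eqref{Old} and their functional versions go back to Kesten and Spitzer \cite{KS} and Bolthausen \cite{Bo}. Le Borgne \cite{LB} treated smooth examples with $d=1$. For $d=2$, functional limit theorems with normalization $\sqrt{N\ln N}$ were obtained by P\`ene \cite{P} for the Lorentz process in an independent scenery, and by Cohen and Conze \cite{CC} for random walks in multiply mixing sceneries. The closest result on the degenerate case that we know of is due to Gu and Bal \cite{GB}. They prove a diffusive invariance principle for Brownian motion in a Gaussian or Poissonian scenery whose spectral density is integrable against $|\theta|^{-2}$. For symmetric random walks and $H=H(y)$, statements of this kind follow from the theorem of Kipnis and Varadhan \cite{KV}. A cocycle with values in $\reals^d$ differs from Brownian motion in that it may be almost resonant at arbitrarily high frequencies. This is the source of Theorem \ref{ThLiou}.

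In \cite{DDKN} the normal law comes from the CLT of Bj\"orklund and Gorodnik \cite{BG} for the fiber, which requires mixing of all orders. For a single diffeomorphism, exponential mixing implies the CLT for SRB measures (Castro) but not for general measures (Bassols Cornudella and Castro); see the account in \cite{MO}. We use no limit theorem for $G$ in Theorem \ref{ThTwo}, and $\nu$ may be singular. The base makes every limit process a martingale, and pair mixing in the fiber makes its quadratic variation deterministic. Tightness comes from a fourth moment inequality which needs only \eqref{EM}, proved in Section \ref{ScFour}.

Several tools are borrowed. The martingale approximation is that of Wu and Woodroofe \cite{WW}, and the doubling argument in \S\ref{SSc} is Ibragimov's \cite{IL}. The splitting into fiber frequencies and the resolvent estimate of \S\ref{SSRes} follow Dolgopyat \cite{D98,D02}. The argument in \S\ref{SSa} is a form of the higher rank trick of Katok and Spatzier \cite{KaSp}.

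Below, $|t|$ is the maximum norm on $\reals^d$. The constants $C,c>0$ and $\rho\in(0,1)$ may change from line to line. Since $G$ is smooth and $Y$ is compact, there is $\Lambda$ such that
\begin{equation}\label{Growth}
\|A\circ G_t\|_\alpha\le Ce^{\Lambda|t|}\|A\|_\alpha,\qquad \operatorname{dist}(G_ty,y)\le C|t|.
\end{equation}

\section{A fourth moment inequality}\label{ScFour}

The leading term in the next bound is the actual variance. This matters when $\Sigma=0$, since the variance is then much smaller than the sum of the squared weights.

\begin{proposition}\label{PrFour}
Let $G$ be exponentially mixing and fix $\alpha\in(0,1]$. Let $A_z$, $z\in\integers^d$, be real functions with $\nu(A_z)=0$ and $\|A_z\|_\alpha\le a_z$, where only finitely many $a_z$ are nonzero. Then $\cS=\sum_zA_z\circ G_z$ satisfies, for every $L\ge1$,
$$\nu(\cS^4)\le C\Big[\nu(\cS^2)^2+L^{-2}\Big(\sum_za_z^2\Big)^2+L^d\sum_za_z^4\Big].$$
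The constant $C$ depends only on $G$, $\nu$ and $\alpha$.
\end{proposition}

\begin{proof}
We may take $L$ to be a power of two, and $r$ will range over the powers of two. An {\em $r$-cube} is a set $rk+\{0,\dots,r-1\}^d$, and $k\in\integers^d$ is its {\em index}. For a cube $Q$ let
$$\cS_Q=\sum_{z\in Q}A_z\circ G_z,\qquad V(Q)=\nu(\cS_Q^2),\qquad w(Q)=\sum_{z\in Q}a_z^2.$$

{\bf Step 1. Variances of cubes.}
The covariance $c(z,z')$ of $A_z\circ G_z$ and $A_{z'}\circ G_{z'}$ is $O(a_za_{z'}e^{-c|z-z'|})$. In particular $V(Q)\le Cw(Q)$. Let $b$ be the sum of $|c(z,z')|$ over the pairs lying in different $L$-cubes. A given pair is separated by at most a fraction $d|z-z'|/L$ of the $L^d$ translates of the grid. After translating the family $(A_z)$, which does not change the law of $\cS$, we may therefore assume that $b\le CL^{-1}\sum a_z^2$. For an $L$-cube $q$ put $v(q)=V(q)+\sum_{z\in q,\,z'\notin q}|c(z,z')|$. Then for each $r$-cube $Q$ with $r\ge L$,
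\begin{equation}\label{Additive}
V(Q)\le\sum_{q\subset Q}v(q),\qquad\text{while}\qquad \sum_qv(q)\le\nu(\cS^2)+2b.
\end{equation}

{\bf Step 2. Decoupling.}
Let $Q_1,\dots,Q_4$ be $r$-cubes, with repetitions allowed, divided into two nonempty groups. Suppose that the union of each group has diameter at most $D$, where $D\ge r$, and that the two unions are at distance at least $KD$. By \eqref{Growth} and the Cauchy--Schwarz inequality, the product of the $\cS_{Q_i}$ over a group equals $A\circ G_z$, where $z$ is a point of that group and $\|A\|_\alpha\le Ce^{CD}\prod w(Q_i)^{1/2}$. By \eqref{EM} we can fix an integer $K$ so large that the covariance of the two products is at most
\begin{equation}\label{Decouple}
Ce^{-r}\prod_{i=1}^4w(Q_i)^{1/2}\le Ce^{-r}\sum_{i=1}^4w(Q_i)^2
\end{equation}
in absolute value.

{\bf Step 3. A Whitney decomposition.}
Let $M=K(K+2)$, and expand $\nu(\cS^4)$ as a sum over quadruples $(z_1,\dots,z_4)$. Let $\delta_r$ be the largest distance between the indices of the $r$-cubes containing the $z_i$. Then $\delta_{2r}\le\delta_r\le2\delta_{2r}+1$, and $\delta_r\le1$ for large $r$. The quadruples with $\delta_1\le M$ contribute $O(\sum a_z^4)$. Every other quadruple has a unique $r$ with $\delta_r>M\ge\delta_{2r}$, and this condition depends only on the four $r$-cubes. So these quadruples are partitioned into products $Q_1\times\dots\times Q_4$ of $r$-cubes with $M<\delta_r\le2M+1$. Each product contributes $\nu(\cS_{Q_1}\cdots\cS_{Q_4})$.

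Call two $r$-cubes {\em near} if their indices are at distance at most $K$, and {\em far} otherwise. Suppose first that the four cubes can be matched into two far pairs, say $(Q_1,Q_2)$ and $(Q_3,Q_4)$. By Step 2 with $D=r$,
\begin{align*}
|\nu(\cS_{Q_1}\cdots\cS_{Q_4})|&\le\nu(\cS_{Q_1}^2\cS_{Q_2}^2)+\nu(\cS_{Q_3}^2\cS_{Q_4}^2)\\
&\le V(Q_1)V(Q_2)+V(Q_3)V(Q_4)+Ce^{-r}\sum_iw(Q_i)^2 .
\end{align*}
Otherwise each of the three matchings of $\{1,2,3,4\}$ contains a near pair. Three pairs, one from each matching, form a star or a triangle. A star would give $\delta_r\le2K\le M$, so three of the cubes are pairwise near. Their union has diameter at most $(K+1)r$, and its distance from the fourth cube is at least $(M-K)r=K(K+1)r$. The sum over the fourth cube has zero mean. Hence $|\nu(\cS_{Q_1}\cdots\cS_{Q_4})|$ is bounded by \eqref{Decouple}.

{\bf Step 4. Summation.}
Each cube occurs in boundedly many products, and the sum of $w(Q)^2$ over all $r$-cubes is at most $r^d\sum a_z^4$. Therefore
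$$\nu(\cS^4)\le C\sum_za_z^4+C\sum_r\sum_{(Q,Q')\in\cF_r}V(Q)V(Q'),$$
where $\cF_r$ consists of the far pairs of $r$-cubes whose indices are at distance at most $2M+1$. For such a pair, $r\le|z-z'|\le(2M+2)r$ on $Q\times Q'$. Thus a given $(z,z')$ is covered for only boundedly many $r$. The scales $r<L$ contribute at most
$$C\sum_{|z-z'|\le CL}a_z^2a_{z'}^2\le CL^d\sum_za_z^4.$$
By the first inequality of \eqref{Additive}, the scales $r\ge L$ contribute at most $C(\sum_qv(q))^2$. The second inequality of \eqref{Additive} finishes the proof.
\end{proof}

\section{Transfer operators}

In this section $G$ is exponentially mixing and $(f,\tau)$ is admissible.

\subsection{Young towers}\label{SSTower}
We use the towers of \cite{Y} in symbolic form. Take an at most countable family of integers $R_j\ge1$ with greatest common divisor one. The states are the pairs $(j,l)$ with $0\le l<R_j$. The state $(j,l)$ is followed by $(j,l+1)$ if $l+1<R_j$, and by an arbitrary $(j',0)$ otherwise. Let $\Delta$ and $\hat\Delta$ be the spaces of allowed one-sided and two-sided sequences, let $T$ be the shift, and let $l(x)$ be the level of $x_0$. The distance is $\gamma^{s(x,x')}$, where $\gamma\in(0,1)$ and $s(x,x')=\min\{|n|:x_n\ne x_n'\}$. The space $\Delta$ carries a mixing invariant probability $m$ with $m(l>n)\le Ce^{-cn}$, whose transfer operator is
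$$Pv(x)=\sum_{Tx'=x}J(x')v(x'),\qquad J>0,\qquad \Big|\ln\frac{J(x)}{J(x')}\Big|\le C\gamma^{s(x,x')}\ \text{ if }x_0=x_0'.$$
With $J_n=\prod_{k<n}J\circ T^k$, cylinders satisfy $m[x_0\dots x_n]\asymp J_n(x)\,m[x_n]$. We say that $(f,\mu)$ is {\em modeled} by the tower if there is a H\"older semiconjugacy $\hat\Delta\to X$ taking the natural extension of $m$ to $\mu$.

We first pass to $\Delta$ by Sinai's argument. Lift $\tau$ and $H$ to $\hat\Delta$. Choose a past for each state, and let $x^*$ be $x$ with its past replaced by the one chosen for $x_0$. The function $\chi(x)=\sum_{n\ge0}[\tau(T^nx)-\tau(T^nx^*)]$ is bounded and H\"older, and $\tau-\chi+\chi\circ T$ depends only on $(x_n)_{n\ge0}$. The change of variables $(x,y)\mapsto(x,G_{\chi(x)}y)$ replaces $\tau$ by this cocycle. In the new variables let
$$\Psi(x,y)=\sum_{n\ge0}\big[H(T^nx,G_{\tau_n(x)}y)-H(T^nx^*,G_{\tau_n(x)}y)\big].$$
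The $n$-th term has supremum $O(\rho^n)$ and H\"older norm $O(C^n)$. By interpolation $\Psi$ is bounded and H\"older with a smaller exponent. The function $H-\Psi+\Psi\circ F$ does not depend on the past.

These operations change $S_N$ and $\tau_N$ by $O(1)$ and preserve the periodic sums of $\tau$. They commute with differentiation along $G$, so they preserve smoothness. We check in \S\ref{SSFreq} that they preserve $\kappa(H)$. Thus {\em from now on $(X,f,\mu)=(\Delta,T,m)$.} Taking $\gamma$ close to one and $\alpha$ small, we may assume that $\tau$ and $x\mapsto H(x,\cdot)\in C^\alpha(Y)$ are bounded and Lipschitz. For smooth $H$ we may assume the same for all derivatives along $G$. Summing geometric series and using \eqref{Growth}, we get
\begin{equation}\label{Local}
|\tau_n(x)-\tau_n(x')|+|S_n(x,y)-S_n(x',y)|\le C\quad\text{if } s(x,x')\ge n .
\end{equation}

{\em The sums of $\tau$ over periodic orbits span $\reals^d$.} Indeed, let $\theta$ be orthogonal to all of them. An orbit segment between two visits to level zero can be closed to a periodic orbit. So \eqref{Local} gives $|\theta\cdot\tau_n|\le C(1+l+l\circ T^n)$, whence $\theta\cdot\mathbf C\theta=0$ and $\theta=0$.

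\subsection{Twisted operators}
The facts in this subsection are standard; see \cite{Y,SV,HH}. Fix $\eps>0$ so that $W=e^{\eps l}\in L^2(m)$. Let $\|v\|$ be the least constant for which
$$|v(x)|\le\|v\|W(x),\qquad |v(x)-v(x')|\le\|v\|W(x)\gamma^{s(x,x')}\ \text{ if }x_0=x_0',$$
and let $\cB$ be the corresponding Banach space. We write $\|\cdot\|_2$ for $L^2$ norms. The isometry $U_\theta v=e^{i\theta\cdot\tau}v\circ T$ of $L^2(m)$ has adjoint $P_\theta v=P(e^{-i\theta\cdot\tau}v)$, and
\begin{equation}\label{LY}
\|P_\theta^nv\|\le C(1+|\theta|)\big(\rho^n\|v\|+m(|v|)\big).
\end{equation}
At level zero, \eqref{LY} follows from bounded distortion and \eqref{Local}, since $v$ oscillates by at most $\gamma^nW\|v\|$ on a cylinder of length $n$. At level $l$ the last $\min(l,n)$ steps are deterministic, and the weight gains $e^{-\eps}$ in each of them.

The unit ball of $\cB$ is relatively compact in $L^1(m)$. By Hennion's theorem, every $P_\theta$ has essential spectral radius less than one. Since $m$ is mixing, $P$ has a spectral gap. Perturbation theory gives $\delta>0$ and rank one projections $\Pi_\theta$ such that for $|\theta|\le\delta$, in the operator norm of $\cB$,
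\begin{equation}\label{Nagaev}
\begin{gathered}
P_\theta^n=\lambda_\theta^n\Pi_\theta+O(\rho^n),\qquad \Pi_\theta=m(\cdot)+O(|\theta|),\\
\lambda_\theta=1-\tfrac12\theta\cdot\mathbf C\theta+O(|\theta|^3),\qquad|\lambda_\theta|\le e^{-c|\theta|^2}.
\end{gathered}
\end{equation}
If $v$ takes values in a Hilbert space, then $\|v\|=\sup_{|e|=1}\|\langle v,e\rangle\|$. So all operator norm bounds on $\cB$ hold for such functions with the same constants.

We record three consequences. First, $\|P^nu\|\le C\|u\|_\infty$ if $u$ depends only on $x_0,\dots,x_{n-1}$. For such $u$ and bounded $v$,
\begin{equation}\label{BaseMix}
|\Cov_m(u,v\circ T^{n+k})|\le C\rho^k\|u\|_\infty\|v\|_\infty .
\end{equation}
Second, each $v\in\cB$ of zero mean is the sum of a function in $\ker P$ and an $L^2$ coboundary. Hence its ergodic sums have variance $O(n)$, and they are bounded in $L^2$ if the variance is $o(n)$ along a subsequence. With Doob's inequality we also get
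\begin{equation}\label{Doob}
m\Big(\max_{k\le n}|\tau_k|^2\Big)\le Cn .
\end{equation}
Third, take an integrable $\Phi\ge0$ with $\Phi\ge1$ on $\{|t|\le1\}$ whose Fourier transform is supported in $\{|\theta|\le\delta\}$. By Fourier inversion and \eqref{Nagaev}, the operator $v\mapsto P^n(\Phi(\tau_n-z)v)$ has norm $O((1+n)^{-d/2})$, uniformly in $z$. Therefore
\begin{equation}\label{Anti}
P^n\big(\mathbf 1_{\{|\tau_n-z|\le1\}}\big)\le CW(1+n)^{-d/2}.
\end{equation}
Composing three such operators, we obtain for $n_1\le\dots\le n_4$
\begin{equation}\label{Anti3}
m\big(|\tau_{n_{j+1}}-\tau_{n_j}|\le1,\ j=1,2,3\big)\le C\prod_{j=1}^3(1+n_{j+1}-n_j)^{-d/2}.
\end{equation}

\subsection{Fiber frequencies}\label{SSFreq}
For complex H\"older functions $A,B$ of zero mean on $Y$ put
$$\langle A_\theta,B_\theta\rangle=\int_{\reals^d}e^{-i\theta\cdot t}\,\nu(A\circ G_t\cdot\bar B)\,\d t .$$
By Bochner's theorem this Hermitian form is nonnegative. It defines a Hilbert space $\cH_\theta$, in which $A_\theta$ is the class of $A$. Let $\d\theta$ denote Lebesgue measure divided by $(2\pi)^d$. Then
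\begin{equation}\label{Planch}
(A\circ G_t)_\theta=e^{i\theta\cdot t}A_\theta,\qquad |A_\theta|\le C\|A\|_\alpha,\qquad \nu(|A|^2)=\int|A_\theta|^2\,\d\theta,
\end{equation}
and $\theta\mapsto|A_\theta|^2$ is real analytic by \eqref{EM}.

Write $H=\brH+\tH$ with $\brH(x)=\nu(H(x,\cdot))$, and let $H_\theta(x)=(\tH(x,\cdot))_\theta$. Then $\sup_\theta\|H_\theta\|<\infty$ and $\kappa(H)=|m(H_0)|^2$. Since $(A\circ G_t)_0=A_0$, the reductions of \S\ref{SSTower} do not change $\kappa(H)$.

The transfer operator of $F$ is $\cP V(x,y)=\sum_{Tx'=x}J(x')V(x',G_{-\tau(x')}y)$. Put
$$h_N=\sum_{n=0}^{N-1}\cP^nH,\qquad h_N^\theta=\sum_{n=0}^{N-1}P_\theta^nH_\theta,\qquad S_N^\theta=\sum_{n=0}^{N-1}U_\theta^nH_\theta .$$
By \eqref{Planch} and the spectral gap of $P$,
\begin{equation}\label{Split}
\sigma_N^2=\|S_N\brH\|_2^2+\int\|S_N^\theta\|_2^2\,\d\theta,\qquad
\|h_N\|_2^2=O(1)+\int\|h_N^\theta\|_2^2\,\d\theta .
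\end{equation}

\begin{lemma}\label{LmTail}
$F$ is ergodic. If $d=2$, then $\sigma_N^2=O(N\ln N)$, $\|h_N\|_2^2=O(N)$, and
\begin{equation}\label{Tail}
\lim_{L\to\infty}\sup_{N\ge2}\int_{|\theta|>L}\Big(\frac{\|S_N^\theta\|_2^2}{N\ln N}+\frac{\|h_N^\theta\|_2^2}{N}\Big)\d\theta=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $[\tH]_\alpha=\sup_x\|\tH(x,\cdot)\|_\alpha$. For $0\le k\le n$, by \eqref{EM} and \eqref{Anti},
\begin{align*}
|\zeta(\cP^k\tH\cdot\cP^n\tH)|
&\le C[\tH]_\alpha^2\int\sum_{T^kx'=x}J_k(x')\sum_{T^nx''=x}J_n(x'')e^{-c|\tau_n(x'')-\tau_k(x')|}\,\d m(x)\\
&\le C[\tH]_\alpha^2(1+n)^{-d/2}.
\end{align*}
The case $k=0$ gives $\sigma_N=o(N)$ for every bounded H\"older observable of zero mean, so $F$ is ergodic. For $d=2$, summation shows that the integral in \eqref{Tail}, taken over the whole plane, is at most $C[\tH]_\alpha^2$. This gives the two growth bounds.

Now apply the same estimate, with exponent $\alpha/2$, to
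$$H'(x,y)=\tH(x,y)-\int_{[0,1]^2}\tH(x,G_{\eta t}y)\,\d t .$$
By \eqref{Growth} and interpolation, $[H']_{\alpha/2}\to0$ as $\eta\to0$. Also $H'_\theta$ is a scalar multiple of $H_\theta$, and the scalar has modulus at least $1/2$ for $|\theta|\ge C/\eta$. This proves \eqref{Tail}.
\end{proof}

Let $\Gamma$ be the set of {\em resonances}, that is, of those $\theta$ for which $1$ is an eigenvalue of $P_\theta$ on $\cB$. An aperiodic cocycle has $\Gamma=\{0\}$. For $\theta\notin\Gamma$ the operator $1-P_\theta$ is invertible, and its inverse is locally bounded in $\theta$. Setting $v_\theta=P_\theta(1-P_\theta)^{-1}H_\theta$ we obtain
\begin{equation}\label{Gordin}
H_\theta=D_\theta+U_\theta v_\theta-v_\theta,\qquad P_\theta D_\theta=0 .
\end{equation}
The functions $U_\theta^nD_\theta$ are orthogonal. Hence, uniformly on compact subsets of $\reals^d\setminus\Gamma$,
\begin{equation}\label{NonRes}
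\|S_N^\theta\|_2=\sqrt N\,\|D_\theta\|_2+O(1),\qquad \|D_\theta\|_2=O(1),\qquad \|h_N^\theta\|_2=O(1).
\end{equation}
Together with \eqref{Split} and Fatou's lemma this shows that
\begin{equation}\label{Fatou}
\liminf_{N\to\infty}\frac{\sigma_N^2}{N}=0\quad\Longrightarrow\quad D_\theta=0\text{ for a.e. }\theta,\ \text{ and }\ \sup_N\|S_N\brH\|_2<\infty .
\end{equation}

\begin{lemma}\label{LmRes}
$\Gamma$ is a discrete subgroup of $\reals^d$. For each $\xi\in\Gamma$ there is $\kappa_\xi\ge0$, with $\kappa_0=\kappa(H)$, such that for $|\theta|\le\delta$
\begin{equation}\label{ResCor}
\langle P_{\xi+\theta}^nH_{\xi+\theta},H_{\xi+\theta}\rangle_{L^2(m)}=\lambda_\theta^n\big(\kappa_\xi+O(|\theta|)\big)+O(\rho^n).
\end{equation}
If $\kappa_\xi=0$, then
\begin{equation}\label{ResZero}
\int_{|\theta|\le\delta}\|h_N^{\xi+\theta}\|_2^2\,\d\theta=O(\sqrt N).
\end{equation}
The implied constants may depend on $\xi$.
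\end{lemma}

\begin{proof}
Let $P_\xi\varphi=\varphi\ne0$. Since $P_\xi$ is the adjoint of an isometry, $U_\xi\varphi=\varphi$. By ergodicity we may normalize $|\varphi|=1$. The function $\varphi$ is Lipschitz on level zero, and $\varphi\circ T^n=e^{-i\xi\cdot\tau_n}\varphi$ shows that it is Lipschitz on all levels with a common constant. Thus $\varphi$ and $\bar\varphi$ are multipliers of $\cB$, and
$$P_{\xi+\theta}v=\varphi\,P_\theta(\bar\varphi v).$$
It follows that $\Gamma$ is a group. By \eqref{Nagaev} it has no element with $0<|\theta|\le\delta$. Put
\begin{equation}\label{Kappa}
B=\int\bar\varphi(x)\tH(x,\cdot)\,\d m(x),\qquad \kappa_\xi=|B_\xi|^2 .
\end{equation}
Then $\Pi_\theta(\bar\varphi H_{\xi+\theta})=B_{\xi+\theta}+O(|\theta|)$, which gives \eqref{ResCor}. If $\kappa_\xi=0$, the smooth nonnegative function $|B_{\xi+\theta}|^2$ is $O(|\theta|^2)$, so
\begin{equation}\label{PiSmall}
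\|\Pi_\theta(\bar\varphi H_{\xi+\theta})\|=O(|\theta|).
\end{equation}
Consequently $\|h_N^{\xi+\theta}\|_2\le C+C|\theta|\min(N,|\theta|^{-2})$. The integral of the square is $O(\sqrt N)$ for $d=1$ and $O(\ln N)$ for $d=2$.
\end{proof}

\section{Dimension two}

\subsection{Reduction to three estimates}

\begin{proposition}\label{PrMain}
Under the assumptions of Theorem \ref{ThTwo}:
\begin{itemize}
\item[(a)] $\liminf\sigma_N^2/N>0$;
\item[(b)] $\sigma_N^2/(N\ln N)$ has a finite limit, and $\max_{n\le N}\|h_n\|_2=o(\sigma_N)$;
\item[(c)] $\zeta(S_N^4)=O(\sigma_N^4)$.
\end{itemize}
\end{proposition}

These properties are established, in this order, in \S\S\ref{SSa}--\ref{SSc}. We first note a consequence of (b). Let $u=N^{-1}\sum_{n=1}^Nh_n$ and $D=u-(\cP u)\circ F$. Then $\cP D=0$ and
$$H=D+(\cP u)\circ F-\cP u+N^{-1}\cP h_N .$$
Thus $\big|\sigma_n-\sqrt n\,\|D\|_2\big|\le3\max_{k\le N}\|h_k\|_2$ for $n\le N$, and (b) gives
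\begin{equation}\label{RegVar}
\max_{n\le N}\Big|\frac{\sigma_n^2}{\sigma_N^2}-\frac nN\Big|\to0 .
\end{equation}
In particular $\sigma_N^2/N$ is slowly varying.

\begin{proof}[Proof of Theorem \ref{ThTwo} assuming Proposition \ref{PrMain}]
Only the convergence in law remains to be shown. Since $H$ is bounded, we may work with the polygonal process $Z_N$ having vertices $Z_N(n/N)=S_n/\sigma_N$.

{\bf Step 1. Tightness.}
By \eqref{RegVar}, for large $N$ we have $\sigma_{\lceil N/2\rceil}^2\le2^{-3/4}\sigma_N^2$ and $\max_{n\le N}\sigma_n^2\le2\sigma_N^2$. Iteration gives $\sigma_n^2\le C(n/N)^{3/4}\sigma_N^2$ for $n_0\le n\le N$. Using (c) for these $n$ and (a) for $n<n_0$, we obtain
$$\zeta(S_n^4)\le C(n/N)^{3/2}\sigma_N^4,\qquad1\le n\le N .$$
By stationarity and Kolmogorov's criterion, $(Z_N)$ is tight in $C[0,1]$. Let $Z$ be the limit along a subsequence. By (c) and \eqref{RegVar},
\begin{equation}\label{LimMom}
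\EXP(Z(t)-Z(s))^2=|t-s|,\qquad \EXP(Z(t)-Z(s))^4\le C|t-s|^2 .
\end{equation}

{\bf Step 2. The martingale property.}
For $n_1<n_2\le N$ and bounded $\Xi$, property (b) gives
$$\zeta\big((S_{n_2}-S_{n_1})\cdot\Xi\circ F^{n_2}\big)=\zeta(\cP h_{n_2-n_1}\cdot\Xi)=o(\sigma_N)\|\Xi\|_\infty .$$
Any bounded continuous function of finitely many increments of $Z_N$ after time $n_2/N$ has the form $\Xi\circ F^{n_2}$. Passing to the limit, we see that $Z(1)-Z(1-t)$ is a continuous martingale in its natural filtration.

{\bf Step 3. Distant increments.}
Fix $K$ and $M$. Let $\psi(s)=\min(s^2,M)$ and
$$\eta_j=\sqrt K\Big[Z\Big(\frac{j+1}K\Big)-Z\Big(\frac jK\Big)\Big],\qquad0\le j<K.$$
We claim that, with $C$ independent of $K$ and $M$,
\begin{equation}\label{CovLim}
|\Cov(\psi(\eta_i),\psi(\eta_j))|\le CM^2k^{-1/4}\qquad\text{if }k=j-i>0 .
\end{equation}
We may assume that $k$ exceeds a large constant. Put $n=\lfloor N/K\rfloor$ and $\psi_j=\psi(S_n/\sigma_n)\circ F^{jn}$. Along our subsequence $(\psi_i,\psi_j)\Rightarrow(\psi(\eta_i),\psi(\eta_j))$. We have
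$$\Cov_\zeta(\psi_i,\psi_j)=\Cov_m\big(\nu(\psi_i),\nu(\psi_j)\big)+m\big(\Cov_\nu(\psi_i,\psi_j)\big).$$
Here $\nu(\psi_j)=\nu(\psi_0)\circ T^{jn}$. By \eqref{Local}, $\nu(\psi_0)$ is uniformly within $o(1)$ of a function of $x_0,\dots,x_{n-1}$. So the first term tends to zero by \eqref{BaseMix}.

For the second term let $r_j(x)=\max_{n'\le n}|\tau_{n'}(T^{jn}x)|$. For fixed $x$, \eqref{Growth} shows that $\psi_j(x,\cdot)=B_j\circ G_{\tau_{jn}(x)}$ with $\|B_j\|_\alpha\le C_Mne^{\Lambda r_j}$. On the set
$$\Omega=\big\{x:\ \max(r_i,r_j)\le k^{1/8}\sqrt n,\quad|\tau_{jn}-\tau_{in}|\ge k^{1/4}\sqrt n\big\}$$
the bound \eqref{EM} yields
$$|\Cov_\nu(\psi_i,\psi_j)|\le C_M'n^2\exp\big((2\Lambda k^{1/8}-ck^{1/4})\sqrt n\big)\to0 .$$
By \eqref{Doob} and \eqref{Anti}, $m(\Delta\setminus\Omega)\le Ck^{-1/4}+Ck^{-1/2}$. This proves \eqref{CovLim}.

{\bf Step 4. The quadratic variation.}
By \eqref{LimMom}, $\EXP\eta_j^2=1$ and $\EXP(\eta_j^2-\psi(\eta_j))\le C/M$. Hence \eqref{CovLim} implies that for every set $I\subset\{0,\dots,K-1\}$
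$$\EXP\Big|\frac1K\sum_{j\in I}(\eta_j^2-1)\Big|\le\frac CM+CMK^{-1/8}.$$
Let $K\to\infty$ and then $M\to\infty$. We find that the martingale $Z(1)-Z(1-t)$ has quadratic variation $t$. By L\'evy's theorem it is a standard Brownian motion, and therefore so is $Z$.
\end{proof}

\subsection{Property (a)}\label{SSa}
Suppose that $\liminf\sigma_N^2/N=0$. By \eqref{Gordin} and \eqref{Fatou}, for almost every $\theta$
\begin{equation}\label{Cob}
H_\theta=e^{i\theta\cdot\tau}v_\theta\circ T-v_\theta .
\end{equation}
This holds at every point of $\Delta$, since both sides are continuous. We will show that
\begin{equation}\label{VL2}
\int\|v_\theta\|_2^2\,\d\theta<\infty .
\end{equation}
Then $\sigma_N$ is bounded by \eqref{Split} and \eqref{Fatou}. So $H$ is a coboundary, contrary to our assumption.

Choose periodic points $p,p'$ of level zero such that the sums $a,a'$ of $\tau$ over their orbits are linearly independent. If $n_p$ is the period of $p$, let $B=S_{n_p}\tH(p,\cdot)$, and define $B'$ in the same way from $p'$. These are H\"older functions of zero mean, and \eqref{Cob} gives
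\begin{equation}\label{Loops}
B_\theta=(e^{i\theta\cdot a}-1)v_\theta(p),\qquad B'_\theta=(e^{i\theta\cdot a'}-1)v_\theta(p').
\end{equation}

Next we compare the values of $v_\theta$ at different points. For $x$ of level zero, let $x^{(k)}\in T^{-k}x$ be obtained by prefixing to $x$ the last $k$ symbols of the periodic past of $p$. Iterating \eqref{Cob},
$$v_\theta(x)=e^{-i\theta\cdot\tau_n(x^{(n)})}v_\theta(x^{(n)})+\sum_{k=1}^ne^{-i\theta\cdot\tau_k(x^{(k)})}H_\theta(x^{(k)}).$$
The vectors $t_k=\tau_k(x^{(k)})-\tau_k(p^{(k)})$ converge to some $t$, with $|t-t_k|\le C\gamma^k$. Multiply the last identity by $e^{i\theta\cdot t}$, subtract the same identity for $p$, and let $n\to\infty$. Since $v_\theta$ is continuous at the points of the orbit of $p$, we get
\begin{equation}\label{Holon}
\big||v_\theta(x)|-|v_\theta(p)|\big|\le\sum_{k\ge1}|(E_k)_\theta|,\qquad E_k=\tH(x^{(k)},G_{t-t_k}\cdot)-\tH(p^{(k)},\cdot).
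\end{equation}
Here $|(E_k)_\theta|\le C(1+|\theta|)\gamma^k$ and $\|E_k\|_\infty\le C\gamma^{\alpha k}$, uniformly in $x$.

Taking $x=p'$ in \eqref{Holon} and using \eqref{Loops}, we find that for almost every $\theta$
$$|B_\theta|\le C\,|e^{i\theta\cdot a}-1|\Big(\frac1{|e^{i\theta\cdot a'}-1|}+1+|\theta|\Big).$$
The function $|B_\theta|$ is continuous, and $a'$ is not parallel to $a$. Hence $B_\theta=0$ whenever $\theta\cdot a\in2\pi\integers$. Let $\varrho(t)=\nu(B\cdot B\circ G_t)$. The function $\sum_{n\in\integers}\varrho(t+na)$ is continuous and integrable on the cylinder $\reals^2/\integers a$. Its Fourier transform is the restriction of $|B_\theta|^2$ to $\{\theta\cdot a\in2\pi\integers\}$, so the function vanishes identically. In particular $\sum_n\varrho(na)=0$, and
$$\int|e^{iN\theta\cdot a}-1|^2|v_\theta(p)|^2\,\d\theta=\Big\|\sum_{n=0}^{N-1}B\circ G_{na}\Big\|_2^2=-\sum_{n\in\integers}\min(N,|n|)\varrho(na)\le C .$$
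The Ces\`aro averages of $|e^{iN\theta\cdot a}-1|^2$ tend to $2$ almost everywhere. By Fatou's lemma, $\int|v_\theta(p)|^2\d\theta<\infty$.

Now \eqref{Holon}, \eqref{Planch} and Minkowski's inequality bound $\int|v_\theta(x)|^2\d\theta$ uniformly on level zero. Going up the tower with \eqref{Cob}, we get $\int|v_\theta(x)|^2\d\theta\le C(1+l(x))^2$ for all $x$. Integration over $x$ proves \eqref{VL2}.

\subsection{Property (b)}
By \eqref{Nagaev}, for $n\ge1$,
$$\int_{|\theta|\le\delta/2}\lambda_\theta^n\,\d\theta=\frac{\fg(0)}n+O(n^{-3/2}),\qquad\int_{|\theta|\le\delta/2}|\theta|\,|\lambda_\theta|^n\,\d\theta=O(n^{-3/2}).$$
Moreover $\|S_N^\theta\|_2^2=N\|H_\theta\|_2^2+2\operatorname{Re}\sum_{n=1}^{N-1}(N-n)\langle P_\theta^nH_\theta,H_\theta\rangle$. So \eqref{ResCor} shows that the $\delta/2$ neighborhood of $\xi\in\Gamma$ contributes $2\fg(0)\kappa_\xi N\ln N+O(N)$ to $\sigma_N^2$ in \eqref{Split}. These neighborhoods are disjoint. By \eqref{NonRes}, a compact set disjoint from $\Gamma$ contributes $O(N)$. Large frequencies are controlled by Lemma \ref{LmTail}. We conclude that, for every $H$,
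\begin{equation}\label{Sigma}
\Sigma^2=\lim_{N\to\infty}\frac{\sigma_N^2}{N\ln N}=2\fg(0)\sum_{\xi\in\Gamma}\kappa_\xi<\infty .
\end{equation}
If $\Sigma>0$, then $\max_{n\le N}\|h_n\|_2^2=O(N)=o(\sigma_N^2)$ by Lemma \ref{LmTail}. If $\Sigma=0$, then all $\kappa_\xi$ vanish. By \eqref{NonRes} and \eqref{ResZero}, every bounded set of frequencies then contributes $O(\sqrt N)$ to $\|h_N\|_2^2$. With \eqref{Tail} this gives $\|h_N\|_2^2=o(N)$, and (b) follows from (a).

\subsection{Property (c)}\label{SSc}
Let $q_N(x)=\|S_N(x,\cdot)\|_{L^2(\nu)}$, so that $m(q_N^2)=\sigma_N^2$ and $q_N^2=(S_N\brH)^2+\nu((S_N\tH)^2)$. For $z\in\integers^2$ let $\ell_z(x)$ be the number of $n<N$ with $\tau_n(x)\in z+[0,1)^2$. By \eqref{Anti3} and H\"older's inequality,
$$m\Big(\sum_z\ell_z^4\Big)\le CN\ln^3N,\qquad m\Big(\Big(\sum_z\ell_z^2\Big)^2\Big)\le N^{4/3}\,m\Big(\sum_z\ell_z^4\Big)^{2/3}\le CN^2\ln^2N .$$
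For fixed $x$ we have $S_N\tH(x,\cdot)=\sum_zA_z\circ G_z$, where $A_z$ is the sum of $\tH(T^nx,G_{\tau_n(x)-z}\cdot)$ over the times counted by $\ell_z$. Thus $\nu(A_z)=0$ and $\|A_z\|_\alpha\le C\ell_z$. Proposition \ref{PrFour} with $L=N^{1/4}$ gives
$$\zeta(S_N^4)\le C\,m(q_N^4)+o(N^2).$$
In view of (a), it remains to show that $m(q_N^4)=O(\sigma_N^4)$.

Let $n=\lfloor N/2\rfloor$ and $k=\lceil C_0\ln n\rceil$ with $C_0$ large. Let $u(x)$ be the infimum of $q_n$ over the cylinder $[x_0\dots x_{n-1}]$, and let $v=q_n\circ T^{n+k}$. By \eqref{Local} and the invariance of $\nu$, we have $q_N\le u+v+Ck$. Young's inequality gives
$$q_N^4\le\tfrac54(u^4+v^4)+C(u^2v^2+k^4).$$
Since $u\le q_n\le Cn$, \eqref{BaseMix} yields $m(u^2v^2)\le\sigma_n^4+Cn^4\rho^k\le\sigma_n^4+1$. Using (a) again, $m(q_N^4)\le\frac52m(q_n^4)+C\sigma_n^4$. By \eqref{RegVar}, $\sigma_N^4/\sigma_n^4\to4$. So for large $N$
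$$\frac{m(q_N^4)}{\sigma_N^4}\le\frac34\,\frac{m(q_n^4)}{\sigma_n^4}+C,$$
and the left side is bounded by induction. This proves Proposition \ref{PrMain}, and with it Theorem \ref{ThTwo}.

\section{Diophantine cocycles}

\subsection{Reduction to a resolvent bound}

\begin{proposition}\label{PrRes}
If $\tau$ is Diophantine, then $\Gamma=\{0\}$, and there is $A$ such that $\|(1-P_\theta)^{-1}\|\le|\theta|^A$ for all large $|\theta|$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{ThDio} assuming Proposition \ref{PrRes}]
Differentiation along the $j$-th direction of $G$ multiplies $H_\theta$ by $i\theta_j$. Hence $\|H_\theta\|$ decays faster than any power of $|\theta|$. By the proposition so do $\|v_\theta\|$ and $\sup_N\|h_N^\theta\|_2\le2\|(1-P_\theta)^{-1}H_\theta\|_2$. Since $\kappa_0=0$, the estimates \eqref{Split}, \eqref{NonRes} and \eqref{ResZero} give
$$\|h_N\|_2=O(N^{1/4}).$$
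We now use a theorem of Tyran-Kami\'nska \cite{TK}, based on \cite{MW}. It states that if $F$ is ergodic, $H\in L^2$ has zero mean and $\|h_N\|_2=O(N^b)$ with $b<1/2$, then $\sigma=\lim\sigma_N/\sqrt N$ exists and is finite, and the invariance principle holds provided that $\sigma>0$. This proves (a). Part (b) follows from Proposition \ref{PrMain}(a).

For (c), let $H^B(x,y)=\int_0^{\tau(x)}B(G_ty)\,\d t$. Then
\begin{equation}\label{HB}
S_NH^B(x,y)=\int_0^{\tau_N(x)}B(G_ty)\,\d t .
\end{equation}
The change of variables in \S\ref{SSTower} alters this integral by $O(1)$, so it does not affect the statement. By \eqref{EM}, $\|S_NH^B\|_2^2\le C\,m(|\tau_N|)=O(\sqrt N)$. This proves the sufficiency.

Conversely, let $\sigma=0$. Then $S_N\brH$ is bounded in $L^2$ and \eqref{Cob} holds for almost every $\theta$. For $0<|\theta|\le\delta$, by \eqref{Nagaev} and \eqref{PiSmall},
$$v_\theta=\frac{\lambda_\theta}{1-\lambda_\theta}\Pi_\theta H_\theta+O(1),\qquad\Pi_\theta H_\theta=\Pi_\theta(\Pi_\theta H_\theta)=m(\Pi_\theta H_\theta)+O(\theta^2).$$
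Thus $\|v_\theta-c_\theta\|=O(1)$, where $c_\theta\in\cH_\theta$ does not depend on $x$ and $|c_\theta|=O(1/|\theta|)$. Take a periodic point $p$, of period $n_p$, with $a=\tau_{n_p}(p)\ne0$, and let $B=a^{-1}S_{n_p}\tH(p,\cdot)$. As in \eqref{Loops}, for almost every small $\theta$
$$\frac{B_\theta}{i\theta}=\frac{e^{i\theta a}-1}{i\theta a}\,v_\theta(p)=c_\theta+O(1).$$
So $w_\theta=v_\theta-B_\theta/(i\theta)$ has $\|w_\theta\|_2$ essentially bounded near $\theta=0$. This norm is also square integrable away from zero. Since $H^B_\theta=(e^{i\theta\tau}-1)B_\theta/(i\theta)$, we have $H_\theta-H_\theta^B=U_\theta w_\theta-w_\theta$. By \eqref{Split} the ergodic sums of $H-H^B$ are bounded in $L^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CrFour}]
The four cases exclude each other. If $\kappa(H)>0$, then (i) holds by \eqref{Old}. If $\kappa(H)=0$ and $\sigma>0$, then (ii) holds. Otherwise $S_N$ differs from \eqref{HB} by a term bounded in $L^2$. If $B_0=0$, then $|B_\theta|=O(|\theta|)$, so \eqref{HB} is bounded in $L^2$ by \eqref{Planch} and (iv) holds. If $B_0\ne0$, the CLT of \cite{BG} gives $|s|^{-1/2}\int_0^sB\circ G_t\,\d t\Rightarrow|B_0|\,\cN$ under $\nu$ as $|s|\to\infty$. Since $\tau_N$ is independent of $y$ and $\tau_N/\sqrt N$ has a nondegenerate normal limit, (iii) follows.
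\end{proof}

\subsection{Proof of Proposition \ref{PrRes}}\label{SSRes}
Let $|\theta|$ be large, $u\in\cB$ and $h=(1-P_\theta)u$. Apply \eqref{LY} to $u=P_\theta^nu+\sum_{k<n}P_\theta^kh$, with $n$ a large multiple of $\ln|\theta|$. This gives
\begin{equation}\label{Apriori}
\|u\|\le C|\theta|^2\|h\|+C|\theta|\,\|u\|_2 .
\end{equation}
We claim that $\|u\|_2\le|\theta|^{A_1}\|h\|$ for a suitable $A_1\ge2$. The claim shows that the group $\Gamma$ is bounded, hence trivial. With \eqref{Apriori} it also gives the resolvent bound.

Suppose on the contrary that $\|u\|_2=1$ and $\|h\|<\eta:=|\theta|^{-A_1}$. Then $\|u\|\le C|\theta|$, and $g=U_\theta u-u$ satisfies
$$\|g\|_2^2=2\operatorname{Re}\langle h,u\rangle\le C\eta .$$
Let $w=|u|$. Since $|w\circ T-w|\le|g|$ and $w-Pw=P(w\circ T-w)$, for every $n$
$$\|w-m(w)\|_2\le\|w-P^nw\|_2+\|P^nw-m(w)\|_2\le Cn\sqrt\eta+C\rho^n|\theta| .$$
Take $n$ to be a large multiple of $\ln(1/\eta)$ and recall that $\|w\|_2=1$. We get $\|w-1\|_2\le\eta^{1/3}$ for large $|\theta|$.

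Let $x$ be one of the finitely many points of the periodic orbits in Definition \ref{DfDio}. The cylinder of length $k\ge2$ around $x$ has measure at least $e^{-C_1k}$, and $g$ and $w$ oscillate on it by at most $C|\theta|^2\gamma^k$. Therefore
$$|g(x)|+|w(x)-1|\le C|\theta|^2\gamma^k+Ce^{C_1k}\eta^{1/3}.$$
Choose the least $k$ with $\gamma^k\le|\theta|^{-\beta-3}$. If $A_1$ is large enough in terms of $\beta,\gamma,C_1$, the right side is $O(|\theta|^{-\beta-1})$. In particular $|u(x)|\ge1/2$. If $x$ lies on the $j$-th orbit, which has period $n_j$, then
$$(e^{i\theta\cdot a_j}-1)u(x)=\sum_{n=0}^{n_j-1}U_\theta^ng(x)=O(|\theta|^{-\beta-1}).$$
This holds for all $j$, which contradicts Definition \ref{DfDio} for large $|\theta|$. \qed

\section{Liouville cocycles}

In this section we prove Theorem \ref{ThLiou}. Take $A\in C^\infty(Y)$ with $\nu(A)=0$ and $\nu(A^2)>0$, and let $H(x,y)=A(G_{e_1}y)-A(y)$, where $e_1,\dots,e_d$ is the standard basis. The function
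$$\mathfrak s(\theta)=|H_\theta|^2=|e^{i\theta_1}-1|^2|A_\theta|^2$$
is real analytic and not identically zero, and $\kappa(H)=\mathfrak s(0)=0$. Choose $e\in\integers^d$ such that $\mathfrak s$ does not vanish identically on the line $\reals e$. Avoiding a countable set, choose $a>0$ with
\begin{equation}\label{ChoiceA}
\mathfrak s(2\pi qe/a)>0\quad\text{for all integers }q\ge1 .
\end{equation}

Let $f$ be a diffeomorphism having a horseshoe with $4d+1$ symbols, and let $\mu$ be the uniform Bernoulli measure on the horseshoe. For $\omega\in(1,2)$ let $\tau$ be a smooth function taking the values $0$, $\pm ae_j$, $\pm a\omega e_j$ $(1\le j\le d)$ on the $4d+1$ pieces of the horseshoe. The pair $(f,\tau)$ is admissible, and $\tau_n$ is a symmetric random walk with bounded steps. For irrational $\omega$ the walk is nonlattice, so the local limit theorem and the anticoncentration bounds required in \cite{DDKN} hold. We will pick $\omega$ by a category argument.

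{\bf Rational $\omega$.}
Let $\omega=p/q$ in lowest terms. If $d=2$, then $\xi=2\pi qe/a$ is a resonance with $\varphi=1$, and $\kappa_\xi=\mathfrak s(\xi)>0$ by \eqref{Kappa} and \eqref{ChoiceA}. By \eqref{Sigma} and Theorem \ref{ThTwo},
\begin{equation}\label{Rat2}
S_N/\sqrt{N\ln N}\Rightarrow c\,\cN\quad\text{with }c>0 .
\end{equation}

If $d=1$, the walk lives on $(a/q)\integers$. Let $\ell_z$ be the number of its visits to $za/q$ before time $N$, and let $\varrho_k=\nu(H\cdot H\circ G_{ka/q})$. Then
$$V_N:=\nu(S_N^2)=\sum_k\varrho_k\sum_z\ell_z\ell_{z+k},\qquad\sum_k\varrho_k=\frac qa\sum_{j\in\integers}\mathfrak s(2\pi jq/a)>0,$$
by Poisson summation and \eqref{ChoiceA}. The difference $\sum_z\ell_z^2-\sum_z\ell_z\ell_{z+k}$ lies between $0$ and $\sum_z\ell_z^2$. By the local limit theorem for lattice walks, its expectation is $O(N^{3/2})$ uniformly in $k$, and $o(N^{3/2})$ for each $k$. Also $N^{-3/2}\sum_z\ell_z^2$ converges in law to a positive multiple of $\cL^2$ \cite{KS}. Hence $V_N/N^{3/2}\Rightarrow c^2\cL^2$ with $c>0$.

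We apply the weighted CLT of \cite{BG}, in the form of \cite[Proposition 2.1]{DDKN}, to the measures $V_N^{-1/2}\sum_{n<N}\delta_{\tau_n}$. It shows that $S_N/\sqrt{V_N}\Rightarrow\cN$ under $\nu$ along any sequence of base points for which
$$\frac N{\sqrt{V_N}}\to\infty\qquad\text{and}\qquad V_N^{-r/2}N\big(\ln N\cdot\max_z\ell_z\big)^{r-1}\to0\quad\text{for all }r\ge3 .$$
These conditions hold if $N^{1.49}\le V_N\le N^{1.51}$ and $\max_z\ell_z\le N^{0.51}$, an event whose probability tends to one. Conditioning on $x$, we obtain
\begin{equation}\label{Rat1}
S_N/N^{3/4}\Rightarrow c\,\cL\,\cN\quad\text{with }c>0 .
\end{equation}

{\bf Diophantine $\omega$.}
Let $d=1$ and let $\omega$ be a Diophantine number. The fixed points at which $\tau$ equals $a$ and $a\omega$ show that $\tau$ is Diophantine. As $H_\theta$ does not depend on $x$, we have $P_\theta H_\theta=\lambda H_\theta$ with $\lambda=m(\cos\theta\tau)$. Hence
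$$\|D_\theta\|_2^2=\frac{1+\lambda}{1-\lambda}\,\mathfrak s(\theta)>0\quad\text{for almost every }\theta.$$
By \eqref{Fatou} and Theorem \ref{ThDio}, $S_N/\sqrt N$ has a nondegenerate normal limit.

{\bf The category argument.}
Let $O_M$ be the set of $\omega$ for which there are $N\ge M$ and $c>Mb_N$ such that the law of $S_N/c$ is at L\'evy distance less than $1/M$ from the law of $\cN$ (if $d=2$) or of $\cL\,\cN$ (if $d=1$). For fixed $N$, the sum $S_N$ depends continuously on $\omega$, so $O_M$ is open. It contains all rational $\omega$ by \eqref{Rat2} and \eqref{Rat1}. Therefore $\bigcap_MO_M$ is residual in $(1,2)$, and it contains irrational numbers. For each $\omega$ in this set, $S_N/b_N$ is not tight.

For $d=1$ define $O_M'$ in the same way, but with the law of $\cN$ and with an arbitrary $c>0$. These sets are open, and they are dense because they contain the Diophantine numbers. Take an irrational $\omega\in\bigcap_M(O_M\cap O_M')$. Suitably normalized, $S_N$ converges to $\cN$ along one subsequence and to $\cL\,\cN$ along another. Since $\cL$ is not constant, $\cL\,\cN$ is not Gaussian. By the convergence of types theorem, no normalization of the whole sequence has a nondegenerate limit. This proves Theorem \ref{ThLiou}. \qed

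\end{document}
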